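# A sharp stencil barrier for non-monotone finite difference approximations of Hamilton–Jacobi–Bellman equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Monotone finite difference methods for Hamilton–Jacobi–Bellman equations need stencils that grow with the ellipticity ratio $\kappa$. Non-monotone methods have been proposed as a way around this growth. We prove that, for translation-invariant schemes, the growth is forced by unique solvability alone. A uniquely solvable scheme becomes monotone after a convolution change of unknown. As a consequence, it must use at least $c_d\kappa^{(d-1)/2}$ linearly independent difference operators, and monotone schemes attain this order. No combination of a linear discrete Hessian and a linear stabilization is uniquely solvable for a certain family of four controls once $\kappa>3+2\sqrt2$. In particular, the narrow-stencil scheme of Feng and Lewis has, for every value of its stabilization parameter, divergent solutions for a fixed Dirichlet problem with smooth coefficients. The vanishing moment method has divergent solutions for a fixed periodic problem.

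## 1. Introduction

This paper asks how small a stencil can be when it is used to approximate a uniformly elliptic, proper equation
$$F(D^2u,u,x)=0\qquad\text{in }\Omega\subset\mathbb R^d,\quad d\ge2. \tag{1.1}$$
Our main examples are Hamilton–Jacobi–Bellman (HJB) equations whose diffusion matrices satisfy $I\le A\le\kappa I$.

For monotone schemes, whose convergence follows from the theory of Barles and Souganidis [1], the answer is classical. Motzkin and Wasow [16] showed that no fixed stencil carries consistent approximations of positive type for all elliptic operators, and Kocan [13] quantified the required width. Matching constructions use wide stencils [3, 6, 14].

This obstruction concerns the signs of the weights, so it is natural to give up monotonicity. Smears and Süli [18] did so successfully under a Cordes condition. Filtered schemes [11] relax monotonicity but retain a monotone scheme underneath. Basti and Camilli [2] replace it by a local comparison property, which they verify in one-dimensional examples. For general uniformly elliptic equations, Feng and Lewis [7] proposed a narrow-stencil scheme stabilized by a *numerical moment*, a discrete version of the vanishing moment method [9]. They asserted its well-posedness and stability for every $\kappa$, and the approach was developed into a framework in [8]. Particular non-monotone schemes are known to fail [17], but we know of no lower bound on the stencil that applies without monotonicity.

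The goal of this paper is to prove such a bound, in sharp form. We consider consistent translation-invariant schemes with arbitrary real weights, and we ask only that the discrete HJB equation have at most one solution. We show that the stencil must then contain at least $c_d\kappa^{(d-1)/2}$ points (Theorem 4.2), which is the order needed by monotone schemes (Proposition 4.3). The bound really counts independent difference operators. It therefore also rules out every scheme built from one discrete Hessian and one linear stabilization, whatever their width or order (Theorem 4.4). Below the bound, uniqueness and stability fail on arbitrarily fine grids (Theorem 5.1). In particular, the well-posedness and stability theorems of [7] are false as stated (Theorem 5.2).

The proof has three ideas.

1. Linear programming duality shows that a uniquely solvable scheme has a kernel $K$ such that the substitution $U=K*W$ makes all of its difference operators monotone at once. The notion of a sign structure hidden by a change of variables comes from linear complementarity theory [15], as does the link between sign reversal and non-uniqueness [10].
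2. As the grid is refined, the resulting positive weights converge to measures on the sphere of directions. Their second moments are the diffusion matrices, and they inherit every linear relation among the original operators.
3. Strongly anisotropic matrices force these measures to be almost mutually singular, and hence linearly independent.

Section 2 fixes the class of schemes. Section 3 constructs $K$, and Section 4 proves the barrier. Section 5 turns the barrier into instability and divergence results. Section 6 states what remains open, and two auxiliary lemmas are in the appendix.

## 2. Preliminaries

### 2.1. Hamilton–Jacobi–Bellman equations

To separate a scheme from its boundary closure, we work on $\mathbb T^d=\mathbb R^d/\mathbb Z^d$ except in Section 5.2. Given symmetric positive definite matrices $A_1,\dots,A_J$, called *controls*, set
$$H[u]\equiv\max_{1\le j\le J}\,(-A_j:D^2u).$$
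Our test problem is
$$\max\{H[u]+c_0u-f_0,\;H[u]+c_1u-f_1\}=0, \tag{2.1}$$
with constants $0<c_0<c_1$ and smooth functions $f_0,f_1$. This is a uniformly elliptic HJB equation with constant coefficients, and it has a unique viscosity solution [5].

**Definition 2.1.** The controls are *rich* if every symmetric matrix with eigenvalues in $[1,3]$ lies in the interior of the cone $\{\sum_j\theta_jA_j:\theta_j\ge0\}$.

### 2.2. Difference operators and schemes

Let $h=1/N$ and $\mathcal T_h=h\mathbb Z^d/\mathbb Z^d$. A *scheme* assigns to each control a real, linear, translation-invariant operator $L_j^h$ on grid functions with $L_j^h1=0$. It replaces $H$ by
$$H_h[U]\equiv\max_j\,(-L_j^hU).$$
Define the symbols by $L_j^he^{2\pi ik\cdot x}=-\ell_j^h(k)e^{2\pi ik\cdot x}$. We use the following terms.

- The scheme is *consistent* if $\ell_j^h(k)\to4\pi^2A_jk\cdot k$ as $h\to0$, for each fixed $k\in\mathbb Z^d$ and each $j$.
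- It is *nondegenerate* on $\mathcal T_h$ if only constants are annihilated by all the $L_j^h$.
- Its *rank* on $\mathcal T_h$ is the dimension of the span of $L_1^h,\dots,L_J^h$.

The operators may be nonlocal or nonsymmetric, and they may depend on $h$ in any way.

A *fixed-stencil scheme* has the form
$$L_j^hU(x)=h^{-2}\sum_{z\in S}w_j(z)U(x+hz), \tag{2.2}$$
where the finite set $S\subset\mathbb Z^d$ and the weights do not depend on $h$, and $L_j^hp=A_j:D^2p$ for all polynomials $p$ of degree at most two. Such a scheme is consistent and has rank at most $|S|$. By Lemma A.1 it is nondegenerate whenever $N$ is a large prime. We write $L_j$ and $H_1$ for the corresponding operators on $\mathbb Z^d$ with $h=1$.

### 2.3. Admissibility

**Definition 2.2.** A scheme is *admissible* on $\mathcal T_h$ if, for all $0<c_0<c_1$ and all smooth $f_0,f_1$, the equation
$$\max\{H_h[U]+c_0U-f_0,\;H_h[U]+c_1U-f_1\}=0\qquad\text{on }\mathcal T_h \tag{2.3}$$
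has at most one solution. A grid function $v$ is a *strict supersolution* if $H_h[v]>0$ at every node.

No periodic $C^2$ function satisfies $H[v]>0$, as one sees at a minimum point. The same argument applies to monotone schemes. For a general scheme we have the following substitute.

**Lemma 2.3.** *An admissible scheme has no strict supersolution.*

*Proof.* Let $v$ be a strict supersolution and put $V=v-\max v-1$. Then $V<0$ and $H_h[V]>0$. Choose $c_0>0$ so small that $H_h[V]+c_0V>0$, and let $f_0$ be a smooth interpolant of this grid function. Choose $c_1>c_0$ so large that $H_h[V]+c_1V\le0$, and let $f_1=0$. Both $0$ and $V$ solve (2.3). ∎

## 3. Admissibility forces monotonicity

The result of this section holds on a single grid and does not use consistency.

**Theorem 3.1.** *Suppose a scheme is nondegenerate on $\mathcal T_h$ and has no strict supersolution. Then there is a grid function $K$ such that the functions $\nu_j\equiv L_j^hK$ are not all zero and*
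$$\nu_j(x)\ge0\qquad\text{for all }x\ne0\text{ and all }j. \tag{3.1}$$

Each $\nu_j$ has mean zero, so
$$L_j^h(K*W)(x)=\sum_{y\ne0}\nu_j(y)\big(W(x-y)-W(x)\big).$$
Thus, by Lemma 2.3, a nondegenerate admissible scheme is monotone in the unknown $W$.

*Proof.* We drop the superscript $h$, assume that no such $K$ exists, and construct a strict supersolution. Consider the linear map
$$\mathcal R:K\mapsto\big(L_jK(x)\big)_{1\le j\le J,\;x\ne0}.$$
Since $L_jK$ has mean zero, nondegeneracy shows that the kernel of $\mathcal R$ consists of the constants. By assumption, $\mathcal RK\ge0$ implies $\mathcal RK=0$.

Stiemke's theorem [19] states that, under this last condition, $\mathcal R^T$ annihilates a vector with strictly positive entries. So there are grid functions $\mu_j$ with
$$\sum_jL_j^T\mu_j=0,\qquad\mu_j(0)=0,\qquad\mu_j(x)>0\ \text{ for }x\neq0.$$
The range of $\mathcal R^T$ is the space of mean-zero functions, which contains $\sum_jL_j^T\delta_0$. Hence there are also grid functions $\zeta_j$ with $\sum_jL_j^T\zeta_j=0$ and $\zeta_j(0)=-1$.

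At each nonzero grid frequency some symbol is nonzero. We can therefore choose real constants $\theta_j$ such that $L\equiv\sum_j\theta_jL_j$ is invertible on mean-zero functions. Set
$$m_j=\mu_j+t\zeta_j+s\theta_j.$$
Fix a small $t>0$. For all sufficiently small $s$, every $m_j$ is negative at $0$ and positive elsewhere. Since $L_j^T1=0$, we also have $\sum_jL_j^Tm_j=0$. Consequently
$$P_sU(x)\equiv\sum_jm_j(x)L_jU(x)$$
maps the space of mean-zero functions into itself. On that space, $\det P_s=\det(P_0+sL)$ is a polynomial in $s$ with leading coefficient $\det L\ne0$. Fix a small $s$ for which $P_s$ is invertible there.

Take a mean-zero function $g$ that is negative at all nodes $x\neq0$, so that $g(0)>0$, and solve $P_sv=g$. At $x\ne0$ the weights $m_j(x)$ are positive and $g(x)<0$, so some $L_jv(x)$ is negative. At $0$ the weights are negative and $g(0)>0$, so again some $L_jv(0)$ is negative. Thus $H_h[v]>0$ at every node. ∎

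## 4. The stencil barrier

Theorem 3.1 gives no bound on the support or the size of $K$, so the Motzkin–Wasow argument does not apply to it. Instead we use the fact that $\nu_j$ depends linearly on $L_j^h$.

We regard $\nu_j$ as the jump rates of a random walk. As in the Lévy–Khintchine formula, the limit as $h\to0$ may contain a drift, macroscopic jumps and a diffusion. We show that the drift stays bounded and that rich controls exclude macroscopic jumps. What remains is the distribution of the directions of the small jumps.

### 4.1. The limiting measures

**Proposition 4.1.** *Let the controls be rich. Along a sequence $h\to0$, suppose that a consistent scheme is nondegenerate, has no strict supersolution, and satisfies $\sum_j\alpha_j^hL_j^h=0$ with $\alpha^h\to\alpha\in\mathbb R^J$. Then there are nonnegative measures $\sigma_j$ on the unit sphere $\mathbb S^{d-1}$ such that*
$$\int\omega\otimes\omega\,d\sigma_j=A_j\quad\text{for all }j,\qquad\sum_j\alpha_j\sigma_j=0. \tag{4.1}$$

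*Proof.* Write $a_j(k)=A_jk\cdot k$. We use the following fact twice.

$(*)$ *If real polynomials $p_j$ of degree at most two satisfy $p_ia_j=p_ja_i$ on $\mathbb Z^d$ for all $i,j$, then $p_j=\lambda a_j$ for a constant $\lambda$ independent of $j$.*

Indeed, these identities hold as identities of polynomials. Each $a_j$ is irreducible over $\mathbb R$, because it is positive definite and $d\ge2$. By richness, some $a_i$ is not proportional to $a_j$. Hence $a_j$ divides $p_j$, and the constant quotients agree.

*Step 1: the drift is bounded.* Represent the nodes by points of $Q=[-\frac12,\frac12]^d$. Take $K$ and $\nu_j$ from Theorem 3.1, normalized by
$$\sum_j\sum_{x\ne0}|x|^2\nu_j(x)=1.$$
With $\widehat K(k)=\sum_xK(x)e^{-2\pi ik\cdot x}$, we have
$$\ell_j^h(k)\widehat K(k)=\sum_{x\ne0}\nu_j(x)\big(1-e^{-2\pi ik\cdot x}\big). \tag{4.2}$$
Let $b_j=\sum_{x\ne0}\nu_j(x)\,x$. By (3.1) and Taylor's theorem,
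$$\big|\ell_j^h(k)\widehat K(k)-2\pi i\,k\cdot b_j\big|\le2\pi^2|k|^2. \tag{4.3}$$
So $\ell_i^h(k)\,k\cdot b_j-\ell_j^h(k)\,k\cdot b_i$ is bounded for each fixed $k$.

If $\max_j|b_j|$ were unbounded, we could divide by it and pass to a limit. This would give linear forms $p_j$, not all zero, with $p_ia_j=p_ja_i$, contradicting $(*)$. Hence the $b_j$ are bounded, and by (4.3) so is $\widehat K(k)$ for each $k\ne0$.

Along a subsequence, $\operatorname{Re}\widehat K(k)\to q(k)$ for every $k\ne0$. The real part of (4.2) gives
$$\sum_{x\ne0}\nu_j(x)(1-\cos2\pi k\cdot x)\to4\pi^2a_j(k)q(k). \tag{4.4}$$

*Step 2: passage to the limit.* Consider the compact set
$$X=\{(x,\omega)\in Q\times\mathbb S^{d-1}:x=|x|\omega\}.$$
Along a further subsequence, the measures $\sum_{x\ne0}|x|^2\nu_j(x)\,\delta_{(x,x/|x|)}$ converge weakly to nonnegative measures $\tau_j$ on $X$. Their masses add up to one. Since $\sum_j\alpha_j^h\nu_j=0$, we have $\sum_j\alpha_j\tau_j=0$.

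For even $\varphi\in C^2(\mathbb T^d)$, the quotient $(\varphi(x)-\varphi(0))/|x|^2$ extends continuously to $X$, with value $\frac12D^2\varphi(0)\omega\cdot\omega$ at $(0,\omega)$. Let $T_j(\varphi)$ be its integral against $\tau_j$. The functional $T_j$ is continuous in the $C^2$-norm and vanishes on constants. By (4.4),
$$T_j(\cos2\pi k\cdot x)=-4\pi^2a_j(k)q(k)\qquad(k\ne0). \tag{4.5}$$
Even trigonometric polynomials are dense among even $C^2$ functions. Therefore
$$\sum_j\theta_jA_j=0\quad\Longrightarrow\quad\sum_j\theta_jT_j=0. \tag{4.6}$$

*Step 3: there are no macroscopic jumps.* Restrict $|x|^{-2}\tau_j$ to $\{x\ne0\}$, project it to $\mathbb T^d\setminus\{0\}$, and symmetrize under $x\mapsto-x$. Call the result $n_j$. Then $T_j(\varphi)=\int\varphi\,dn_j$ whenever $\varphi$ is even and vanishes at $0$ together with $D^2\varphi$. In particular, (4.6) also holds with $n_j$ in place of $T_j$.

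The controls span the symmetric matrices. Choose coefficients with
$$\tfrac12(e_a\otimes e_b+e_b\otimes e_a)=\sum_j\theta_j^{ab}A_j,$$
and set $T_{ab}=\sum_j\theta_j^{ab}T_j$ and $\mathsf M_{ab}=\sum_j\theta_j^{ab}n_j$. By (4.6), the matrix-valued measure $\mathsf M$ satisfies $A_j:\mathsf M=n_j$.

Let $B$ be an even, symmetric $C^2$ matrix field on $\mathbb T^d$ with $\operatorname{div}B=0$. Its Fourier coefficients satisfy $\widehat B(k)k=0$. By (4.5), the contribution of the $k$th mode to $\sum_{a,b}T_{ab}(B_{ab})$ is a multiple of $\widehat B(k)k\cdot k=0$. The Fejér means of $B$ converge in $C^2$, so
$$\sum_{a,b}T_{ab}(B_{ab})=0. \tag{4.7}$$

We apply this to a radial field of the type used by Gilbarg and Serrin [12]. By richness and compactness, there is $p>2$ such that all matrices with eigenvalues in $[1,1+p]$ lie in the interior of the cone of the controls. Let $s(r)$ be smooth and positive for $r>0$, equal to $r^p$ near $0$, constant for $r\ge\frac14$, and such that $0\le rs'\le ps$. With $r=|x|$, define
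$$B(x)=s(r)I+\frac{rs'(r)}{d-1}\Big(I-\frac{x\otimes x}{r^2}\Big).$$
This field is even and periodic. It is divergence free, because the two terms have divergences $s'x/r$ and $-s'x/r$. It is $C^2$ and vanishes at $0$ together with its second derivatives, because $p>2$. Thus (4.7) reads $\int B:d\mathsf M=0$.

For $x\ne0$, the eigenvalues of $B(x)$ lie in $[s,(1+p)s]$. Hence $B(x)$ is a combination of the $A_j$ with strictly positive coefficients. Let $n=\sum_jn_j$ and $M=d\mathsf M/dn$. For $n$-almost every $x$, the numbers $A_j:M(x)=dn_j/dn$ are nonnegative and sum to one. It follows that $B:M>0$ $n$-almost everywhere. Since $\int B:M\,dn=0$, we conclude that $n=0$.

*Step 4: identification of the second moments.* By Step 3, each $\tau_j$ is a measure on $\{0\}\times\mathbb S^{d-1}$. Formula (4.5) becomes
$$p_j(k)\equiv\int(k\cdot\omega)^2d\tau_j=2q(k)a_j(k).$$
By $(*)$, $p_j=\lambda a_j$ for all $j$. The total mass is one, so $\lambda>0$. The measures $\sigma_j=\tau_j/\lambda$ satisfy (4.1). ∎

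### 4.2. The lower bound and its sharpness

We can now prove the main theorem.

**Theorem 4.2.** *For each $d\ge2$ there are constants $c_d,\kappa_d>0$ with the following property. For every $\kappa\ge\kappa_d$ there are*
$$J\ge c_d\,\kappa^{(d-1)/2}$$
*controls $I\le A_j\le\kappa I$ for which the following hold.*

*(i) A consistent scheme has a strict supersolution, and so is not admissible, for every sufficiently small $h$ at which it is nondegenerate and has rank less than $J$.*

*(ii) A fixed-stencil scheme with $|S|<J$ has a periodic function $v$ on $\mathbb Z^d$ with $H_1[v]>0$. It is therefore not admissible on arbitrarily fine grids.*

*Proof.* *Step 1: the controls.* On the sphere with antipodal points identified, use the metric
$$\operatorname{dist}(\omega,\omega')=\big(1-(\omega\cdot\omega')^2\big)^{1/2}=\|\omega\otimes\omega-\omega'\otimes\omega'\|,$$
where $\|\cdot\|$ is the operator norm. Let $r=3\sqrt{(d-1)/\kappa}$, and let $\omega_1,\dots,\omega_J$ be a maximal set with mutual distances at least $r$. The balls of radius $r$ about these points cover the sphere, so $J\ge c_d\kappa^{(d-1)/2}$. Set
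$$A_j=I+(\kappa-1)\,\omega_j\otimes\omega_j.$$

*Step 2: richness.* By duality of cones, it suffices to show that $A:M>0$ whenever $I\le A\le3I$, $\|M\|=1$, and $A_j:M\ge0$ for all $j$. For such $M$ we have $M\omega_j\cdot\omega_j\ge-d/(\kappa-1)$. By the covering property, all eigenvalues of $M$ are at least $-\epsilon$, where $\epsilon=2r+d/(\kappa-1)$. For large $\kappa$ we have $\epsilon<1$, so the largest eigenvalue is $1$, and
$$A:M\ge1-3(d-1)\epsilon>0.$$

*Step 3: independence.* Suppose (i) fails along a sequence $h\to0$. Choose relations $\sum_j\alpha_j^hL_j^h=0$ with $|\alpha^h|=1$, and pass to a subsequence on which $\alpha^h$ converges. Proposition 4.1 gives measures satisfying (4.1) with $\alpha\ne0$.

Each $\sigma_j$ has mass $\operatorname{tr}A_j=\kappa+d-1$, and
$$\int\operatorname{dist}(\omega,\omega_j)^2\,d\sigma_j=\operatorname{tr}A_j-A_j\omega_j\cdot\omega_j=d-1.$$
The sets $C_j=\{\omega:\operatorname{dist}(\omega,\omega_j)<r/2\}$ are disjoint. By Chebyshev's inequality,
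$$\sigma_j(\mathbb S^{d-1}\setminus C_j)\le\frac{4(d-1)}{r^2}=\frac{4\kappa}9<\frac12\,\sigma_j(\mathbb S^{d-1}).$$
The matrix $\big(\sigma_j(C_i)\big)_{j,i}$ is therefore strictly diagonally dominant, and hence invertible. This contradicts $\sum_j\alpha_j\sigma_j=0$ and proves (i).

For (ii), apply (i) with $N$ a large prime, using Lemma A.1, and regard the strict supersolution as an $N$-periodic function on $\mathbb Z^d$. It gives a strict supersolution on every grid with $h=1/(mN)$, $m\in\mathbb N$. ∎

The exponent cannot be improved. The construction below is of a standard kind (cf. [3, 14]), and we include it to record the number of points.

**Proposition 4.3.** *For every $\kappa\ge1$ there is a stencil with at most $C_d\kappa^{(d-1)/2}$ points that carries an admissible fixed-stencil scheme for any controls with $I\le A_j\le\kappa I$.*

*Proof.* Let $R$ be the least integer greater than $d\sqrt\kappa$, and let $S'=\{z\in\mathbb Z^d:|z|_\infty=R\}$. Suppose $\|M\|=1$ and $Mz\cdot z\ge0$ for all $z\in S'$. An eigenvector for the least eigenvalue $\mu$ of $M$ makes an angle $\vartheta$ with some $z\in S'$, where $\sin\vartheta\le\sqrt d/(2R)$. Then $0\le\mu\cos^2\vartheta+\sin^2\vartheta$, so $\mu\ge-d/R^2$. Hence
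$$A_j:M\ge1-(d-1)\kappa d/R^2>0.$$
By duality, $A_j$ is a nonnegative combination of the matrices $z\otimes z$, $z\in S'$. The same combination of central second differences is a monotone scheme on $S'\cup\{0\}$. It is admissible by the discrete comparison principle. ∎

### 4.3. Schemes based on a discrete Hessian

Most non-monotone schemes have the form $F(D_h^2U,U,x)+\mathcal S_hU=0$, with a linear discrete Hessian $D_h^2$ and a linear stabilization $\mathcal S_h$. For the operator $H$, this means
$$L_j^h=A_j:D_h^2-\mathcal S_h. \tag{4.8}$$
The rank is then at most $d(d+1)/2+1$. This covers high-order differences and Fourier collocation, with stabilizations of any strength compatible with consistency. For these schemes four controls already suffice. In $d=2$, let
$$A_1=\begin{pmatrix}\kappa&0\\0&1\end{pmatrix},\qquad A_2=\begin{pmatrix}1&0\\0&\kappa\end{pmatrix},\qquad A_{3},A_4=\frac12\begin{pmatrix}\kappa+1&\pm(\kappa-1)\\\pm(\kappa-1)&\kappa+1\end{pmatrix}. \tag{4.9}$$

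**Theorem 4.4.** *Let $\kappa>3+2\sqrt2$. A consistent scheme (4.8) for the controls (4.9) has a strict supersolution for every sufficiently small $h$ at which it is nondegenerate. If it has a fixed stencil, then $H_1[v]>0$ for some periodic $v$ on $\mathbb Z^2$.*

*Proof.* Put $\delta=(\kappa-1)/(\kappa+1)$, so that $\delta>1/\sqrt2$. The cone of the controls is
$$\{A:|A_{11}-A_{22}|+2|A_{12}|\le\delta\operatorname{tr}A\}.$$
If $I\le A\le3I$, the left-hand side is at most $\operatorname{tr}A/\sqrt2$. So the controls are rich.

We have $L_1^h+L_2^h=L_3^h+L_4^h$. If the first assertion failed, Proposition 4.1 would give measures with $\sigma\equiv\sigma_1+\sigma_2=\sigma_3+\sigma_4$, of total mass $2(\kappa+1)$. Write $\omega=(\cos t,\sin t)$. Then
$$4(\kappa-1)=\int\cos2t\,d(\sigma_1-\sigma_2)+\int\sin2t\,d(\sigma_3-\sigma_4)\le\int\big(|\cos2t|+|\sin2t|\big)\,d\sigma\le2\sqrt2\,(\kappa+1).$$
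This contradicts $\delta>1/\sqrt2$. The second assertion follows from Lemma A.1. ∎

**Remark 4.1.** (a) The theorem extends to $d>2$ by taking the controls $A_j\oplus I$ and functions of $(x_1,x_2)$. Its final inequality also appears in Busch's criterion for the joint measurability of two spin observables [4].

(b) The threshold is sharp. Let $\omega_n$ have angle $t_n=\pi/8+n\pi/4$. Every symmetric $2\times2$ matrix satisfies
$$A=\sum_{n=0}^3\Big(\tfrac14\operatorname{tr}A+\tfrac12(A_{11}-A_{22})\cos2t_n+A_{12}\sin2t_n\Big)\,\omega_n\otimes\omega_n.$$
For $\kappa<3+2\sqrt2$, these coefficients are positive for the controls (4.9). After perturbing the $\omega_n$ to rational directions, we obtain a monotone scheme of the form (4.8).

## 5. Instability and divergence

### 5.1. Fixed-stencil schemes

For a fixed stencil, one strict supersolution can be reused on finer and finer grids. This produces failures that do not diminish under refinement.

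**Theorem 5.1.** *Suppose a fixed-stencil scheme has a periodic $v$ with $H_1[v]>0$, as in Theorem 4.2(ii) or Theorem 4.4. Then there are a constant $C$ and a sequence $h\to0$ along which the following hold.*

*(a) There are smooth functions $1\le f_h\le C$ such that $H_h[U]+U=f_h$ has a solution $V_h$ converging uniformly to $-1$. The viscosity solution of $H[u]+u=f_h$ satisfies $u\ge1$.*

*(b) Equation (2.3), with $c_0=1$, $c_1=2C$, $f_0=f_h$ and $f_1=0$, is solved by both $0$ and $V_h$.*

*(c) There is a single function $\psi\in C^\infty(\mathbb R\times\mathbb T^d)$, with $\psi(0,x)=0$ and $C^{-1}\le\psi_u\le4C$, such that $H_h[U]+\psi(U,x)=0$ has solutions tending uniformly to $-\infty$. The viscosity solution of $H[u]+\psi(u,x)=0$ is $u=0$.*

*Proof.* Scale $v$ so that $3\le H_1[v]\le C$, and let $N$ be its period. For $h=1/(mN)$, set
$$V_h(x)=-1+h^2v(x/h).$$
Then $H_h[V_h](x)=H_1[v](x/h)$, and $-2\le V_h\le-\frac12$ for small $h$. Let $f_h$ be a smooth interpolant of $H_h[V_h]+V_h$ with values in $[1,C]$. This gives (a). Since $H_h[V_h]+2CV_h\le0$, it also gives (b).

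For (c), the quotient $H_h[V_h]/|V_h|$ lies in $[\frac32,2C]$. Interpolate it by a smooth function $c_h$ with values in the same interval, so that $H_h[V_h]+c_hV_h=0$ at the nodes. Apply Lemma A.2. Because $H_h$ is positively homogeneous, the functions $t_hV_h$ provided by that lemma are the required solutions. ∎

**Remark 5.1.** The operator $H_h$ need not be given as a maximum. Let $\widehat H$ be any convex function on $\mathbb R^S$ that agrees with $H$ on polynomials of degree at most two, and set $H_h[U](x)=\widehat H\big(h^{-2}U(x+h\,\cdot)\big)$. By the Hahn–Banach theorem, each functional $p\mapsto-A_j:D^2p$ extends to a linear functional $-L_j\le\widehat H$. These extensions form a fixed-stencil scheme, and its strict supersolutions are strict supersolutions for $\widehat H$. Also, $\widehat H$ is unchanged by adding constants, since it is convex and vanishes on them. Hence (a) and (b) hold for $\widehat H$ whenever $|S|<J$ in Theorem 4.2.

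### 5.2. The narrow-stencil scheme of Feng and Lewis

Let $\Omega=(0,1)^2$, and let $F$ be independent of $\nabla u$. With equal mesh sizes and zero boundary data, the scheme of [7] is
$$F(\overline D_h^2U,U,x)+\tfrac\gamma2h^2\Delta_h^2U=0\ \text{ in }\Omega,\qquad U=\Delta_hU=0\ \text{ on }\partial\Omega. \tag{5.1}$$
Here the entries of $\overline D_h^2$ are products of central first differences, and $\Delta_h$ is the five-point Laplacian. The boundary conditions say that ghost values are obtained by odd reflection.

**Theorem 5.2.** *For every $\gamma>0$ there is an operator*
$$F(M,u,x)=\max_{1\le j\le4}\big(-A_j(x):M\big)+\psi(u,x)$$
*with the following properties. The functions $A_j$ and $\psi$ are smooth, $I\le A_j(x)\le6I$, $\psi(0,x)=0$, and $\psi_u$ lies between two positive constants. The Dirichlet problem has the solution $u=0$. For every sufficiently small $h=1/N$, the scheme (5.1) has, besides $U=0$, a solution $U_h$, and the maximum of $U_h$ over the interior nodes tends to $-\infty$ as $h\to0$.*

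*Proof.* *Step 1: the coefficients.* Take the controls (4.9) with $\kappa=6$. Theorem 4.4 gives a periodic $v$ with $H_1[v]\ge1$ for the operators $A_j:\overline D_h^2-\frac\gamma2h^2\Delta_h^2$.

Let $0\le\theta\le1$ be smooth, equal to $1$ on $[\frac14,\frac34]^2$, and zero outside $\Omega_1=[\frac18,\frac78]^2$. Set
$$A_j(x)=\theta(x)A_j+\tfrac72(1-\theta(x))I.$$
In the rest of the proof, $L_j^h$ and $H_h$ use these variable coefficients.

*Step 2: an envelope.* Let $w$ be smooth on $[0,1]$, equal to $\min(t,1-t)$ outside $(\frac13,\frac23)$, and at least $\frac13$ on that interval. For a large constant $\eta$, put
$$\Phi(t)=\sinh(\eta w(t)),\qquad\phi(x)=\Phi(x_1)\Phi(x_2),\qquad\xi=(w'(x_1),w'(x_2)).$$
The function $\Phi$ extends smoothly by odd reflection at $0$ and $1$. As $\eta\to\infty$,
$$\frac{D^2\phi}{\phi}=\eta^2\xi\otimes\xi+O(\eta)\ \text{ on }\Omega_1,\qquad\frac{\Delta\phi}{\phi}=\eta^2|\xi|^2+O(\eta)\ \text{ on }\Omega.$$
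Outside $\Omega_0=[\frac13,\frac23]^2$ we have $|\xi|\ge1$. We can therefore fix $\eta$ so that
$$A_j(x):D^2\phi\ge\phi\qquad\text{on }\Omega\setminus\Omega_0,\ \text{for all }j. \tag{5.2}$$

*Step 3: the discrete solutions.* Let $\chi\ge0$ be smooth and supported in $(\frac14,\frac34)^2$, with $\chi\ge1+\max_j|A_j:D^2\phi|$ on $\Omega_0$. Define
$$V_h=-\phi+h^2\chi\,v(x/h).$$
This function satisfies the boundary conditions in (5.1), and it is negative at interior nodes for small $h$. On $\Omega_1$,
$$-L_j^hV_h=A_j(x):D^2\phi-\chi\,(L_jv)(x/h)+O(h).$$
At each node choose $j$ with $-L_jv\ge1$. By (5.2) and the choice of $\chi$, the quotient $H_h[V_h]/|V_h|$ lies between positive constants on $\Omega_1$, uniformly for small $h$.

Outside $\Omega_1$ we have
$$H_h[V_h]=\tfrac72\Delta\phi+O(h^2)\,\phi.$$
The error carries the factor $\phi$ because the truncation errors of the symmetric differences of $\Phi$ are odd about $0$ and $1$ and are $O(h^2)$ in $C^1$. By (5.2), the quotient lies between positive constants here as well. Lemma A.2 now gives $\psi$ and $U_h=t_hV_h$, exactly as in Theorem 5.1(c). ∎

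**Remark 5.2.** We cite [7] by the numbering of its July 2019 arXiv version. For $\gamma>3$, the example satisfies the hypotheses of Theorems 4.2, 4.3 and 5.4 there, which assert uniqueness, $\ell^2$-stability and $\ell^\infty$-stability. It violates all three conclusions. The convergence theorem of [7] takes admissibility and stability as hypotheses.

The proofs in [7] rely on its Lemma A.3. That lemma asserts that $\|\sigma I-PA\|_2\le\sigma$ for symmetric positive definite $P,A$ and large $\sigma$. For
$$P=\begin{pmatrix}1&0\\0&16\end{pmatrix},\qquad A=\begin{pmatrix}2&1\\1&2\end{pmatrix},\qquad y=\begin{pmatrix}4\\-1\end{pmatrix},$$
we have $PAy\cdot y=-4$. So the inequality fails for every $\sigma>0$.

### 5.3. Equations without a zeroth-order term

The examples so far use a zeroth-order term. In the plane, some such term is needed. For the standard nine-point Hessian, Parseval's identity gives $\sum_x\det D_h^2U\ge0$. On the other hand, $A(x):D_h^2U=0$ with $A(x)>0$ forces $\det D_h^2U<0$ wherever $D_h^2U\ne0$. So every periodic solution is constant. This is the planar case of the Cordes mechanism used in [18].

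In higher dimensions, an extra variable can play the part of the zeroth-order term.

**Proposition 5.3.** *Let $d\ge3$. Let $L_A^h$ be operators of the form (2.2) on one stencil $S$, exact on polynomials of degree at most two, and defined for all $A\ge0$ of trace one. Assume that the weights depend continuously on $A$, and that they are even in $z_d$ whenever $e_d$ is an eigenvector of $A$. Then there is $\lambda>0$ such that, on arbitrarily fine grids, the equation $L^h_{A(x)}U=0$ has a nonconstant periodic solution for some coefficients $\lambda I\le A(x)\le I$.*

*Proof.* Write $x=(x',x_d)$. Apply Theorem 4.2(ii) in dimension $d-1$, with $\kappa$ so large that $J>|S|$, to the matrices $\widehat A_j=(A_j\oplus0)/\operatorname{tr}A_j$ and to functions of $x'$. This gives a periodic $v(x')$ with $\max_j(-L_{\widehat A_j}v)\ge1$. For $h=1/(mN)$, where $N$ is the period of $v$, let
$$U=\cos(2\pi x_d)\big(1-\epsilon h^2v(x'/h)\big).$$
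If $e_d$ is an eigenvector of $A$, evenness of the weights gives $L_A^hU=\cos(2\pi x_d)R_A(x')$, where
$$R_A=-4\pi^2A_{dd}-\epsilon\,(L_Av)(x'/h)+O(h^2).$$
At each node $x'$, choose $j$ with $-L_{\widehat A_j}v\ge1$ and consider $A(s)=(1-s)\widehat A_j+sI/d$. Fix first $\epsilon>0$ and then $s_0>0$ sufficiently small. For small $h$ we have $R_{A(1)}<0<R_{A(s_0)}$ at every node. By continuity, $R_{A(s)}=0$ for some $s=s(x')\in[s_0,1]$. Take $\lambda=s_0/d$. ∎

### 5.4. The vanishing moment method

The failure of the numerical moment is already present in its continuous model [9].

**Proposition 5.4.** *There are a Pucci operator $\mathcal P(M)=\max_{\lambda I\le A\le\Lambda I}(-A:M)$ with $0<\lambda<\Lambda$, and a locally Lipschitz function $\psi$ with $\psi(0,x)=0$ and $\psi_u$ between two positive constants, such that*
$$\varepsilon\Delta^2u+\mathcal P(D^2u)+\psi(u,x)=0\qquad\text{on }\mathbb T^2$$
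*has smooth solutions tending uniformly to $-\infty$ along a sequence $\varepsilon\to0$.*

*Proof.* Let $p(t)=\sin^4t$ and $v_0=p(x_1)p(x_2)$. Off the set $Z=\{v_0=0\}$, the function $\log v_0$ has negative definite Hessian. So $D^2v_0$ is negative there in any direction orthogonal to $\nabla v_0$.

On $Z$ we have $\Delta^2v_0=24(p(x_1)+p(x_2))$, which is positive except on $\pi\mathbb Z^2$. In a fixed neighborhood of $\pi\mathbb Z^2$ we have $\Delta^2v_0\ge0$ and $\Delta^2(p(x_1)+p(x_2))>0$. By compactness, for small $\eta>0$ the function
$$v=v_0+\eta\,(p(x_1)+p(x_2))$$
satisfies $\Delta^2v>0$ wherever $D^2v\ge0$.

Hence there is $\delta>0$ such that, at each point, either $\Delta^2v\ge\delta$ or $D^2v$ has an eigenvalue at most $-\delta$. For small $\lambda$ and large $\Lambda$, it follows that $\Delta^2v+\mathcal P(D^2v)>0$ everywhere.

Now put $\varepsilon=(\pi n)^{-2}$ and $V_n=-1+\varepsilon v(x/\sqrt\varepsilon)$. For large $n$, the quotient $\big(\varepsilon\Delta^2V_n+\mathcal P(D^2V_n)\big)/|V_n|$ is Lipschitz and lies between positive constants independent of $n$. Lemma A.2 applies. ∎

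## 6. Conclusion

Among consistent, nondegenerate, translation-invariant schemes, giving up monotonicity does not reduce the number of difference operators needed for a uniquely solvable approximation of HJB equations. That number is of order $\kappa^{(d-1)/2}$ with or without monotonicity. No linear stabilization of a single discrete Hessian, numerical moments included, avoids the barrier.

The results have definite limits.

- The proof uses translation invariance. It does not cover node-dependent operators or general nonconvex numerical operators.
- The upper bound on the zeroth-order coefficient in the counterexamples depends on the scheme. So does the ellipticity ratio in Proposition 5.3.
- The divergent solutions coexist with the exact solution $0$. A solver that selects a suitable branch may still converge.
- The bound is sharp for the number of stencil points. For the stencil radius it gives only $c\,\kappa^{(d-1)/(2d)}$, whereas Proposition 4.3 uses radius $C\kappa^{1/2}$. We do not know the optimal radius.

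## Appendix A. Two auxiliary results

**Lemma A.1.** *A fixed-stencil scheme is nondegenerate on $\mathcal T_{1/N}$ for every sufficiently large prime $N$.*

*Proof.* Let $m(\xi)=\sum_zw_1(z)e^{2\pi i\xi\cdot z}$. Since $m(\xi)=-4\pi^2A_1\xi\cdot\xi+O(|\xi|^3)$, the function $m$ has no zero in a punctured neighborhood of $0$.

Let $E$ be the field generated over $\mathbb Q$ by the weights $w_1(z)$. It is finitely generated, so its algebraic elements form a number field $E_0$. If the prime $N$ is unramified in $E_0$, Eisenstein's criterion shows that the $N$th cyclotomic polynomial is irreducible over $E_0$. It is then irreducible over $E$, because its monic factors have algebraic coefficients. This holds for all large primes.

For such $N$, suppose $m(k/N)=0$ with $k\notin N\mathbb Z^d$. Conjugation over $E$ gives $m(ak/N)=0$ for $a=1,\dots,N-1$. None of these points lies in $\mathbb Z^d$. By the pigeonhole principle, one of them is within $CN^{-1/d}$ of $\mathbb Z^d$. This is impossible for large $N$, so $L_1^h$ annihilates only constants. ∎

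**Lemma A.2.** *Let $Y$ be $\mathbb T^d$ or the closed unit square, and let $0<\underline c\le\overline c$. For $n\ge1$, let $c_n:Y\to[\underline c,\overline c]$ be Lipschitz, and let $V_n$ be a continuous negative function on a compact set $Y_n\subset Y$. Then there are numbers $t_n>0$ and a locally Lipschitz function $\psi$ on $\mathbb R\times Y$ such that*
$$\psi(0,x)=0,\qquad\tfrac12\underline c\le\psi_u\le2\overline c,\qquad\max_{Y_n}t_nV_n\to-\infty,$$
*and $\psi(t_nV_n(x),x)=t_nc_n(x)V_n(x)$ on $Y_n$. If all the $c_n$ are smooth, so is $\psi$.*

*Proof.* Choose successive intervals $I_n\subset\mathbb R$ tending to $+\infty$, with $I_n$ longer than the oscillation of $\log|V_n|$. If the gaps between them are long enough, there is a smooth, locally finite partition of unity $\{\rho_n\}$ on $\mathbb R$ such that $\rho_n=1$ on $I_n$, $\rho_1=1$ to the left of $I_1$, and $\sum_n|\rho_n'|\le\underline c/(2\overline c)$. Define
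$$\psi(u,x)=u\sum_n\rho_n(\log|u|)\,c_n(x),$$
which equals $c_1(x)u$ near $u=0$. Then $\psi_u=\sum_n(\rho_n+\rho_n')(\log|u|)\,c_n(x)$ satisfies the stated bounds. Finally, choose $t_n$ so that $\log|t_nV_n|$ takes its values in $I_n$. ∎
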